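\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fp}{\F_p}
\newcommand{\Fu}{F^*}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\sums}[1]{\sum_{\substack{#1}}}
\newcommand{\ft}[1]{\widehat{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\title{Differential Multiplicities of Power Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $x\mapsto x^d$ be a permutation of a finite field of order $q$, and suppose that it is not additive.
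We prove that its derivative $(x+1)^d-x^d$ takes more than $q^{2/3}/100$ distinct values.
Hence its least nonzero differential multiplicity is smaller than $100\,q^{1/3}$.
The exponents $2/3$ and $1/3$ are optimal in every characteristic.
Katz and Langevin conjectured that in odd characteristic the multiplicity $2$ always occurs.
We show that this is false: every nonzero multiplicity can be at least $q^{1/3}-1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite field of characteristic $p$ and order $q$, and let $d$ be a positive integer coprime to $q-1$, so that $x\mapsto x^d$ permutes $F$.
The {\it differential multiplicities} of this permutation are the numbers
\begin{equation}\label{eq:N}
N_v=\card{\{x\in F : x^d+(1-x)^d=v\}} \qquad (v\in F).
\end{equation}
Since $d$ is odd whenever $q$ is, we have $(-x)^d=-x^d$, and so $N_v$ also counts the points at which the derivative $(x+1)^d-x^d$ equals $v$.
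The multiplicities measure resistance to differential cryptanalysis \cite{Nyberg}, and they determine the third and fourth moments of the Weil sums of $x^d+ux$ (see \cite{Katz-Langevin}).
The number of values of the derivative is the quantity behind the notion of weak differential uniformity \cite{Caranti-DallaVolta-Sala}.

One always has $N_0=0$, $N_1\geq 2$, and $\sum_v N_v=q$.
We set aside the value $1$, which is always attained, and write
\begin{equation}\label{eq:M}
M=\card{\{v\in F\smallsetminus\{1\} : N_v>0\}}.
\end{equation}
Then $M=0$ if and only if $x\mapsto x^d$ is additive, that is, if and only if $d\equiv p^k \pmod{q-1}$ for some $k$.
Such exponents are called {\it degenerate}.

Large multiplicities are known to occur for nondegenerate exponents.
For instance, if $q\equiv 1\pmod 4$ and $d=(q+1)/2$, then $N_1=(q+3)/4$.
The question studied here is whether {\it all} the nonzero multiplicities can be large.
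It arises in the theory of the Weil sums $W(u)=\sum_{x\in F}\psi(x^d+ux)$, where $\psi$ is the canonical additive character of $F$.
If $W$ takes exactly three values on $\Fu$, then $d$ is nondegenerate and the values are integers $0$, $a$, $b$ \cite{Katz-2012}, and the following holds \cite[Lemma 4.4]{Katz-2015}.

\begin{theorem}[Katz, 2015]\label{thm:Katz}
If the values of $W$ on $\Fu$ are three distinct numbers $0$, $a$, $b$, then the largest divisor of $ab(a-b)$ that is prime to $p$ divides $N_v$ for every $v\neq 1$.
\end{theorem}

A small nonzero multiplicity therefore restricts $a$ and $b$.
On the strength of a computer search, Katz and Langevin \cite{Katz-Langevin} proposed what they named the optimist conjecture, and showed that it implies Helleseth's conjecture \cite{Helleseth} on three-valued Weil sums.

\begin{conjecture}[Katz-Langevin, 2016]\label{conj:optimist}
If $p$ is odd and $d$ is nondegenerate, then $N_v=2$ for some $v\in F$.
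\end{conjecture}

We disprove this conjecture, and we determine, up to a constant factor, the best bound that can replace it.
The bound is our main result.

\begin{theorem}\label{thm:main}
If $d$ is nondegenerate, then $M>q^{2/3}/100$.
In particular, there is some $v\neq 1$ with $0<N_v<100\,q^{1/3}$.
\end{theorem}

No hypothesis is made on the characteristic, on the size of $d$, or on $\gcd(d-1,q-1)$.
The usual way to bound $M$ from below is to apply the Cauchy-Schwarz inequality to an upper bound for $\sum_v N_v^2$, such as those of Cochrane and Pinner \cite{Cochrane-Pinner} for prime fields.
This cannot work for all $d$, since the sum has order $q^2$ when $d=(q+1)/2$.

In characteristic $2$, the Gold exponent $d=Q+1$ over the field of order $q=Q^3$ shows that Theorem \ref{thm:main} is sharp apart from the constant: its derivative $x^Q+x+1$ is $Q$-to-one.
In odd characteristic we have the following.

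\begin{theorem}\label{thm:examples}
Let $F$ be an extension of odd degree $n\geq 3$ of a field of odd order $Q$, and let $0\leq j<i<n/2$.
There is a nondegenerate $d$, coprime to $q-1$, with
\[
d\equiv 1 \pmod{Q-1} \qquad\text{and}\qquad (Q^j+1)d\equiv Q^i+1 \pmod{q-1},
\]
all of whose nonzero differential multiplicities are at least $Q-1$.
\end{theorem}

This family contains exponents equivalent to ones of the form $(p^k+1)/2$ and $p^{2k}-p^k+1$, whose differential spectra were computed in \cite{Choi-Hong-No-Chung} and \cite{Yan-etal}.
For those exponents the conclusion is implicit in these papers, although we have not seen its conflict with Conjecture \ref{conj:optimist} pointed out.
Theorems \ref{thm:Katz}, \ref{thm:main}, and \ref{thm:examples} have these immediate consequences.

\begin{corollary}\label{cor:final}
\leavevmode
\begin{enumerate}[(i).]
\item Conjecture \ref{conj:optimist} fails over every field of order $Q^n$ with $Q\geq 5$ and $n\geq 3$ both odd.
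\item If $q$ is a cube, then the maximum, over nondegenerate $d$, of the least nonzero differential multiplicity lies between $q^{1/3}-1$ and $100\,q^{1/3}$.
\item If the values of $W$ on $\Fu$ are three distinct numbers $0$, $a$, $b$, then the largest divisor of $ab(a-b)$ that is prime to $p$ is less than $100\,q^{1/3}$.
\end{enumerate}
\end{corollary}

Two earlier results are close in spirit to Theorem \ref{thm:main}.
Katz, Langevin, Lee, and Sapozhnikov \cite{KLLS} proved that every nondegenerate $d$ has a Weil sum of $p$-adic valuation at most $\frac23[F:\Fp]$, a bound that is also attained in cubic extensions.
Vyugin and Shkredov \cite{Vyugin-Shkredov} proved that a subgroup $G$ of $\Fp^*$ of order $O(\sqrt p)$ has at least $\card{G}^{5/3-o(1)}$ differences, and Theorem \ref{thm:main} gives the same exponent for the graph of $x^d$, viewed as a subgroup of $\Fu\times\Fu$.
We take from their work and from that of Schoen and Shkredov \cite{Schoen-Shkredov} the idea of counting triples up to translation.
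The argument of \cite{Vyugin-Shkredov} relies on Stepanov's method, which is not available here.
In its place we use a weighting of the triples and a bound for traces of matrices.

Section \ref{sec:graph} restates the problem in terms of the graph of $x^d$, and Section \ref{sec:individual} bounds each multiplicity in terms of $M$.
Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:examples} in Section \ref{sec:examples}.

\section{The Graph and the Fourier Transform}\label{sec:graph}

Let $R$ be the ring $F\times F$, and put
\[
G=\{(z,z^d): z\in\Fu\}, \qquad H=G\cup\{0\}.
\]
Then $G$ is a group of $q-1$ units of $R$, and it contains $-1$.
Both coordinate projections are injective on $G$, so $G$ acts freely by multiplication on $R\smallsetminus\{0\}$.
The {\it class} of a unit $(a,b)$ of $R$ is the element $b/a^d$ of $\Fu$.
The units of a given class form a coset of $G$, and those of class $1$ form $G$ itself.

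For $s\in R$, define
\[
H_s=\{x\in H : x+s\in H\}, \qquad r(s)=\card{H_s}.
\]
Thus $r(s)$ is the number of pairs $(x,y)\in H^2$ with $x-y=s$.
For $g\in G$ we have $H_{gs}=gH_s$, and so $r(gs)=r(s)$.
In particular $r(-s)=r(s)$.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[(i).]
\item\label{it:values} We have $r(0)=q$, and $r(s)=N_v$ if $s$ is a unit of class $v$. For all other $s$ we have $r(s)=0$.
\item\label{it:translates} If $x,y\in H$, then exactly $r(x-y)$ elements $t\in R$ satisfy $x,y\in H_t$.
\item\label{it:involution} The set of these $t$ is stable under the involution $t\mapsto -x-y-t$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $s=(a,b)$, then $r(s)$ counts the $z\in F$ with $(z+a)^d-z^d=b$.
There are none if exactly one of $a$, $b$ is zero.
If $a\neq 0$, the substitution $z=a(w-1)$ turns the equation into $w^d+(1-w)^d=b/a^d$.
This proves \eqref{it:values}.
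For \eqref{it:translates}, the map $t\mapsto y+t$ is a bijection from the set in question onto $H_{x-y}$.
For \eqref{it:involution}, if $t'=-x-y-t$, then $x+t'=-(y+t)$ and $y+t'=-(x+t)$, and $H=-H$.
\end{proof}

Let
\[
S=\{s\in R\smallsetminus H : r(s)>0\}.
\]
By Lemma \ref{lem:basic}.\ref{it:values}, this is a union of $M$ cosets of $G$, and
\begin{equation}\label{eq:S}
\card{S}=(q-1)M, \qquad \sum_{s\in S} r(s)\leq q(q-1).
\end{equation}
We call a pair $(x,y)\in H^2$ {\it far} if $x-y\in S$, or equivalently, if $x-y\notin H$.
This relation is symmetric, and it is preserved by multiplication by $G$.
By \eqref{eq:S}, there are at most $q(q-1)$ far pairs, and
\begin{equation}\label{eq:reciprocal}
\sum_{(x,y)\text{ far}}\frac{1}{r(x-y)}=(q-1)M.
\end{equation}

The next lemma rests on the standard observation that the Fourier coefficients of an invariant function are repeated along orbits.

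\begin{lemma}\label{lem:Fourier}
We have
\[
\sums{s_1,s_2,s_3\in S\\ s_1+s_2+s_3=0}\sqrt{r(s_1)r(s_2)r(s_3)}\leq q^{7/2}+q^{5/2}M^{3/2}.
\]
\end{lemma}

\begin{proof}
Let $f$ equal $\sqrt{r}$ on $S$ and $0$ elsewhere.
For $\xi=(\xi_1,\xi_2)\in R$, put
\[
\ft f(\xi)=\sum_{(a,b)\in R} f(a,b)\,\psi(\xi_1 a+\xi_2 b).
\]
The sum to be estimated is $q^{-2}\sum_{\xi}\ft f(\xi)^3$.
By Parseval's identity and \eqref{eq:S}, we have $\sum_\xi|\ft f(\xi)|^2\leq q^3(q-1)$.
Since $f$ is $G$-invariant, $\ft f$ is constant on each $G$-orbit.
Every nonzero orbit has $q-1$ elements, so $|\ft f(\xi)|\leq q^{3/2}$ for $\xi\neq 0$.
The nonzero $\xi$ therefore contribute at most $q^{-2}\cdot q^{3/2}\cdot q^4=q^{7/2}$ in absolute value.
Finally, \eqref{eq:S} and the Cauchy-Schwarz inequality give $\ft f(0)\leq q^{3/2}M^{1/2}$, so $\xi=0$ contributes at most $q^{5/2}M^{3/2}$.
\end{proof}

\section{Bounds for the Individual Multiplicities}\label{sec:individual}

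We first treat the multiplicities $N_v$ with $v\neq 1$.

\begin{proposition}\label{prop:grid}
We have $N_v\leq M$ for every $v\neq 1$.
Hence $r(s)\leq M$ for every $s\in S$, and $q-N_1\leq M^2$.
\end{proposition}

\begin{proof}
Consider
\[
Y=\{(a,b,c)\in F^3 : a+b+c=1,\ a^d+b^d+c^d=0\}.
\]
No triple of $Y$ has $c=1$, because $a+b=0$ implies $a^d+b^d=0$.
For $c\neq 1$, the number of triples of $Y$ with last coordinate $c$ is $N_{\phi(c)}$, where $\phi(c)=(c/(c-1))^d$.
The map $\phi$ permutes $F\smallsetminus\{1\}$, so exactly $M$ elements of $F$ occur as last coordinates in $Y$.
By symmetry, exactly $M$ elements occur as first coordinates.
A triple of $Y$ is determined by its first and last coordinates, so $N_{\phi(c)}\leq M$ for each $c\neq 1$.
\end{proof}

The multiplicity $N_1$ needs a different argument.

\begin{proposition}\label{prop:N1}
If $d$ is nondegenerate, then
\begin{enumerate}[(i).]
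\item\label{it:half} $N_1\leq (q+M)/2$, and
\item\label{it:root} $N_1\leq 4\sqrt{qM}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $M\geq 1$, there is a far pair $(g,h)$, and necessarily $g,h\in G$.
The subsets $H_g$ and $H_h$ of $H$ have $N_1$ elements each.
If $t$ lies in both, then $g,h\in H_t$.
Lemma \ref{lem:basic}.\ref{it:translates} and Proposition \ref{prop:grid} then give $2N_1-q\leq r(g-h)\leq M$, which is \eqref{it:half}.

Part \eqref{it:root} is trivial if $q\leq 16M$ or $N_1=2$, so assume otherwise.
Let
\[
T=\{x\in F\smallsetminus\{0,1\} : x^d+(1-x)^d=1\}, \qquad k=\card{T}=N_1-2>0.
\]
The set $T$ is stable under $x\mapsto 1-x$.
For $w\in\Fu$, let $m(w)$ be the number of pairs $(a,b)\in T^2$ with $a=wb$, so that $m(w)\leq k$ and $\sum_w m(w)=k^2$.

Suppose that $w\notin T\cup\{1\}$.
To a pair $(a,b)$ counted by $m(w)$ we attach the element
\[
x=\frac{1-b}{a-b}=\frac{b^{-1}-1}{w-1},
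\]
which determines the pair.
It satisfies
\[
x^d+(1-x)^d=\frac{(1-b)^d-(1-a)^d}{(a-b)^d}=\frac{a^d-b^d}{(a-b)^d}=\frac{w^d-1}{(w-1)^d}.
\]
The right side differs from $1$ because $w\notin T$, so $m(w)\leq M$ by Proposition \ref{prop:grid}.
As $m(1)=k$ and $M\geq 1$, it follows that
\[
\sum_{w\in T} m(w)\geq k^2-k-(q-2-k)M\geq k^2-qM.
\]
Now sum the inequality $(k-m(w))(k-m(1-w))\geq 0$ over $w\in T$ to obtain
\begin{equation}\label{eq:lower}
\sum_{w\neq 0,1} m(w)m(1-w)\geq 2k\sum_{w\in T}m(w)-k^3\geq k^3-2kqM.
\end{equation}

For an upper bound, let $\chi$ run over the characters of $\Fu$, and write $\chi(T)=\sum_{a\in T}\chi(a)$.
Then
\[
m(w)=\frac{1}{q-1}\sum_\chi|\chi(T)|^2\chi(w), \qquad \sum_\chi|\chi(T)|^2=(q-1)k.
\]
The Jacobi sum $\sum_{w\neq 0,1}\chi(w)\chi'(1-w)$ equals $q-2$ when both characters are trivial, and has absolute value at most $\sqrt q$ otherwise \cite[Chapter 5]{Lidl-Niederreiter}.
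Therefore
\begin{equation}\label{eq:upper}
\sum_{w\neq 0,1} m(w)m(1-w)\leq\frac{(q-2)k^4}{(q-1)^2}+k^2\sqrt q\leq\frac{k^4}{q}+k^2\sqrt q.
\end{equation}
By \eqref{it:half} and $q>16M$, we have $k\leq 0.55q$.
So \eqref{eq:lower} and \eqref{eq:upper} give $0.45k^2\leq 2qM+k\sqrt q$.
Writing $k=y\sqrt{qM}$, we find $0.45y^2\leq 2+y$, and hence $y<3.5$.
Since $qM>16$, we conclude that $N_1=k+2<4\sqrt{qM}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $d$ is nondegenerate, and we abbreviate
\[
\delta=\frac{M^{3/2}}{q}, \qquad \eps=\sqrt{\frac{M}{q}}.
\]
Let $\cT$ be the set of triples $\tau=(x,y,z)\in H^3$ in which all three pairs are far.
For such a triple, define
\[
w(\tau)=\sqrt{r(x-y)r(y-z)r(z-x)}, \qquad \kappa(\tau)=\card{\{t\in R : x,y,z\in H_t\}}.
\]
Both are positive.
The proof compares the two sides of the Cauchy-Schwarz inequality
\begin{equation}\label{eq:CS}
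\card{\cT}^2\leq\left(\sum_{\tau\in\cT}\frac{w(\tau)}{\kappa(\tau)}\right)\left(\sum_{\tau\in\cT}\frac{\kappa(\tau)}{w(\tau)}\right).
\end{equation}

\begin{lemma}\label{lem:first}
We have
\begin{enumerate}[(i).]
\item\label{it:count} $\card{\cT}\geq(1-15\eps)q^3$, and
\item\label{it:firstsum} $\sum_{\tau\in\cT} w(\tau)/\kappa(\tau)\leq(1+\delta)q^{7/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number of pairs in $H^2$ that are not far is $\sum_{s\in H}r(s)=q+(q-1)N_1$.
We have $N_1\leq 4\eps q$ by Proposition \ref{prop:N1}.\ref{it:root}, and $\eps q\geq 1$, so this number is at most $5\eps q^2$.
This gives \eqref{it:count}.

Triples in $H^3$ have the same differences $(x-y,y-z,z-x)$ if and only if they are translates of one another by an element of $R$.
So each $\tau\in\cT$ shares its differences with exactly $\kappa(\tau)$ triples, itself included.
All of these lie in $\cT$ and have the same values of $w$ and $\kappa$.
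The sum in \eqref{it:firstsum} thus equals the sum of $\sqrt{r(s_1)r(s_2)r(s_3)}$ over the distinct triples of differences $(s_1,s_2,s_3)$ that arise from $\cT$, and Lemma \ref{lem:Fourier} applies.
\end{proof}

We express the last factor of \eqref{eq:CS} through traces.
For $t\in R$, let $A_t$ be the symmetric matrix with rows and columns indexed by $H_t$, whose $(x,y)$ entry is $r(x-y)^{-1/2}$ if $(x,y)$ is far, and $0$ if it is not.
Interchanging the order of summation gives
\begin{equation}\label{eq:traces}
\sum_{\tau\in\cT}\frac{\kappa(\tau)}{w(\tau)}=\sum_{t\in R}\tr(A_t^3).
\end{equation}
We write $\norm{\cdot}$ for the Frobenius norm, which satisfies
\begin{equation}\label{eq:Frobenius}
|\tr(ABC)|\leq\norm{A}\,\norm{B}\,\norm{C}.
\end{equation}

The set $H_t$ is empty unless $t$ is zero or a unit.
For $g\in G$, multiplication by $g$ identifies $A_t$ with $A_{gt}$.
We may therefore define $\rho_v$, for $v\in\Fu$, by
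\[
\norm{A_t}^2=q\rho_v \qquad\text{for every unit $t$ of class $v$.}
\]
By Lemma \ref{lem:basic}.\ref{it:translates}, the sum of $\norm{A_t}^2$ over all $t\in R$ is the number of far pairs.
Hence
\begin{equation}\label{eq:mass}
\sum_{t\in R}\norm{A_t}^2\leq q(q-1), \qquad\text{and so}\qquad \sum_{v\in\Fu}\rho_v\leq 1.
\end{equation}

\begin{lemma}\label{lem:outside}
We have $\sum_{t\in R\smallsetminus G}\tr(A_t^3)\leq(\delta+\sqrt\delta)\,q^{5/2}$.
\end{lemma}

\begin{proof}
By \eqref{eq:reciprocal} we have $\norm{A_0}^2\leq qM$, so \eqref{eq:Frobenius} gives $\tr(A_0^3)\leq\delta q^{5/2}$.

Now fix $v\in\Fu$ with $v\neq 1$.
For $x,y\in H$, let $c(x,y)$ be the number of units $t$ of class $v$ with $x,y\in H_t$.
Then $c(x,y)\leq r(x-y)$ by Lemma \ref{lem:basic}.\ref{it:translates}, and $\sum_{x,y}c(x,y)=(q-1)N_v^2$.
Using the Cauchy-Schwarz inequality and \eqref{eq:reciprocal}, we get
\[
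(q-1)q\rho_v=\sum_{(x,y)\text{ far}}\frac{c(x,y)}{r(x-y)}\leq\sum_{(x,y)\text{ far}}\sqrt{\frac{c(x,y)}{r(x-y)}}\leq(q-1)N_v\sqrt M.
\]
Thus $\rho_v\leq\delta$ by Proposition \ref{prop:grid}.
By \eqref{eq:Frobenius} and \eqref{eq:mass}, the units outside $G$ contribute at most
\[
(q-1)\sum_{v\neq 1}(q\rho_v)^{3/2}\leq q^{5/2}\sqrt\delta\,\sum_{v\neq 1}\rho_v\leq q^{5/2}\sqrt\delta.\qedhere
\]
\end{proof}

For $t\in G$, inequality \eqref{eq:Frobenius} gives $\tr(A_t^3)\leq q^{3/2}$, which just fails to make \eqref{eq:CS} useful.
The involution of Lemma \ref{lem:basic}.\ref{it:involution} saves the constant factor that we need.

\begin{lemma}\label{lem:inside}
If $t\in G$, then $\tr(A_t^3)\leq(0.86+3\eps)\,q^{3/2}$.
\end{lemma}

\begin{proof}
If $\rho_1\leq 0.9$, then \eqref{eq:Frobenius} gives $\tr(A_t^3)\leq(0.9q)^{3/2}<0.86\,q^{3/2}$.
So assume that $0.9<\rho_1\leq 1$.

For $t\in G$, write $A_t=B_t+C_t$, where $C_t$ retains the entries at the positions $(x,y)$ with $x+y+t\in G$, and $B_t$ retains the other entries.
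Multiplication by $G$ respects this decomposition, so $\norm{B_t}$ does not depend on $t\in G$.
If $B_t$ has a nonzero entry at $(x,y)$, then $t'=-x-y-t$ lies outside $G$, and $A_{t'}$ has the same entry at $(x,y)$ by Lemma \ref{lem:basic}.\ref{it:involution}.
The map $(x,y,t)\mapsto(x,y,t')$ is injective, so \eqref{eq:mass} gives
\[
\sum_{t\in G}\norm{B_t}^2\leq\sum_{t'\in R\smallsetminus G}\norm{A_{t'}}^2\leq q(q-1)(1-\rho_1).
\]
Hence $\norm{B_t}^2\leq q(1-\rho_1)$.
All entries are nonnegative, and each term of $\tr(A_t^3)$ either is a term of $\tr(C_t^3)$ or uses an entry of $B_t$ in one of its three positions.
Therefore
\[
\tr(A_t^3)\leq\tr(C_t^3)+3\tr(B_tA_t^2)\leq\tr(C_t^3)+3\rho_1\sqrt{1-\rho_1}\;q^{3/2}.
\]
The function $3\rho\sqrt{1-\rho}$ decreases on $[0.9,1]$, and its value at $0.9$ is less than $0.86$.

It remains to show that $\tr(C_t^3)\leq 3\eps q^{3/2}$.
This trace is the sum of $1/w(x,y,z)$ over the triples $(x,y,z)\in\cT\cap H_t^3$ for which $x+y+t$, $y+z+t$, and $z+x+t$ all lie in $G$.
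At the cost of a factor $3$, we may keep only the triples in which $r(x-y)$ is the least of $r(x-y)$, $r(y-z)$, $r(z-x)$.
Each of these contributes at most $r(x-y)^{-3/2}$.
Moreover, each has $x,y\in H_{z+t}$, so Lemma \ref{lem:basic}.\ref{it:translates} leaves at most $r(x-y)$ choices of $z$ once $(x,y)$ is given.
Since $r(x-y)\leq M$ for far pairs, we obtain
\[
\tr(C_t^3)\leq 3\sums{x,y\in H_t\\ (x,y)\text{ far}}\frac{1}{\sqrt{r(x-y)}}\leq 3\sqrt M\,\norm{A_t}^2\leq 3q\sqrt M=3\eps q^{3/2}.\qedhere
\]
\end{proof}

We can now establish Theorem \ref{thm:main}, which we restate.

\begin{theorem}
If $d$ is nondegenerate, then $M>q^{2/3}/100$, and there is some $v\neq 1$ with $0<N_v<100\,q^{1/3}$.
\end{theorem}

\begin{proof}
Suppose that $M\leq q^{2/3}/100$, so that $\delta\leq 0.001$.
Propositions \ref{prop:grid} and \ref{prop:N1}.\ref{it:half} give
\[
M^2\geq q-N_1\geq\frac{q-M}{2}\geq 0.49q.
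\]
Thus $0.7\sqrt q\leq q^{2/3}/100$, that is, $q^{1/6}\geq 70$.
It follows that $\eps\leq q^{-1/6}/10\leq 1/700$.

By Lemma \ref{lem:first}, the left side of \eqref{eq:CS} is at least $(0.97q^3)^2>0.94\,q^6$, and the first factor on the right is at most $1.001\,q^{7/2}$.
By \eqref{eq:traces} and Lemmas \ref{lem:outside} and \ref{lem:inside}, the second factor is at most
\[
(\delta+\sqrt\delta+0.86+3\eps)\,q^{5/2}\leq(0.001+0.032+0.86+0.005)\,q^{5/2}=0.898\,q^{5/2}.
\]
The right side of \eqref{eq:CS} is therefore less than $0.9\,q^6$, a contradiction.

So $M>q^{2/3}/100$.
The $M$ nonzero multiplicities $N_v$ with $v\neq 1$ have sum less than $q$, and so the least of them is less than $100\,q^{1/3}$.
\end{proof}

\begin{remark}
We have not tried to optimize the constant $100$.
The hypothesis $\gcd(d,q-1)=1$ cannot be dropped: if $q=Q^2$ and $d=Q+1$, then the derivative $x^Q+x+1$ takes only $\sqrt q$ values.
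\end{remark}

\section{Proof of Theorem \ref{thm:examples}}\label{sec:examples}

In this section $K$ is a subfield of $F$ of odd order $Q$, the degree $n=[F:K]\geq 3$ is odd, and $0\leq j<i<n/2$.
We shall realize the graph of $x^d$ as a linear image of the cone over a Veronese variety.

\begin{lemma}\label{lem:exponent}
There is a nondegenerate $d$, coprime to $q-1$, such that
\begin{equation}\label{eq:d}
\bigl(c\,y^{Q^j+1}\bigr)^d=c\,y^{Q^i+1} \qquad\text{for all $c\in K$ and $y\in F$.}
\end{equation}
Every element of $F$ has the form $c\,y^{Q^j+1}$.
\end{lemma}

\begin{proof}
For $\ell\geq 0$, let $\pi_\ell\colon K^*\times\Fu\to\Fu$ be the homomorphism $(c,y)\mapsto c\,y^{Q^\ell+1}$.
If $(c,y)$ is in its kernel, then $y^{Q^\ell+1}$ lies in $K$ and so equals its own $Q^\ell$th power.
This gives $y^{Q^{2\ell}}=y$, and then $y^{Q^\ell}=y$ because $n$ is odd.
Hence $y^2\in K$, and so $y\in K$, again because $n$ is odd.
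The kernel is thus $\{(y^{-2},y):y\in K^*\}$ for every $\ell$.
It has order $Q-1$, so $\pi_\ell$ is surjective.
Since $\pi_i$ and $\pi_j$ are surjections with the same kernel, they differ by an automorphism $x\mapsto x^d$ of $\Fu$, and this is \eqref{eq:d}.

Suppose that $d\equiv p^k\pmod{q-1}$, and write $Q=p^e$.
Then
\[
p^k+p^{k+ej}\equiv 1+p^{ei}\pmod{q-1}.
\]
After the exponents are reduced modulo $en$, both sides are less than $q-1$, and neither sum involves a carry in base $p$, because $p$ is odd.
So $\{k,k+ej\}=\{0,ei\}$ modulo $en$.
This forces $i\equiv\pm j\pmod n$, contrary to $0\leq j<i<n/2$.
\end{proof}

Let $Z=\{c\,y\otimes y : c\in K,\ y\in F\}$, a subset of $F\otimes_K F$.
After a choice of $K$-basis of $F$, this is the set of symmetric $n\times n$ matrices over $K$ of rank at most $1$.
Each of the $(q-1)/(Q-1)$ lines $Ky$ accounts for $Q-1$ nonzero elements of $Z$, so $\card{Z}=q$.

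\begin{lemma}\label{lem:conic}
If $\beta\in(Z+Z)\smallsetminus Z$, then the number of pairs $(\alpha,\alpha')\in Z^2$ with $\alpha+\alpha'=\beta$ is $Q-1$ or $Q+1$.
\end{lemma}

\begin{proof}
In any representation $\beta=c\,y\otimes y+c'y'\otimes y'$, the scalars $c$, $c'$ are nonzero and the vectors $y$, $y'$ are linearly independent over $K$, since $\beta\notin Z$.
Thus $\beta$ has rank $2$, and $y$, $y'$ span its column space $U$.
Choose a basis of $U$, and regard $\beta$ as an invertible symmetric $2\times 2$ matrix.
We must count the matrices $c\,yy^{T}$, with $y\in U$, for which $\beta-c\,yy^T$ is singular.
Now
\[
\det(\beta-c\,yy^T)=(1-c\,y^T\beta^{-1}y)\det\beta.
\]
So a line $Ky$ of $U$ yields exactly one such matrix if $y^T\beta^{-1}y\neq 0$, and none otherwise.
There are $Q+1$ lines in $U$, and a nondegenerate binary quadratic form in odd characteristic vanishes on either none or two of them.
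\end{proof}

Taking $y=1$ and then $c=1$ in \eqref{eq:d} gives the two congruences in Theorem \ref{thm:examples}.
The following statement therefore completes its proof.

\begin{theorem}
For the exponent $d$ of Lemma \ref{lem:exponent}, we have $N_1\geq Q$, and each $N_v$ with $v\neq 1$ is a sum, possibly empty, of terms equal to $Q-1$ or $Q+1$.
\end{theorem}

\begin{proof}
By \eqref{eq:d} we have $x^d=x$ for all $x\in K$, so $N_1\geq Q$.

Let $\lambda\colon F\otimes_K F\to R$ be the $K$-linear map with
\[
\lambda(y\otimes z)=\bigl(y z^{Q^j},\,y z^{Q^i}\bigr).
\]
Lemma \ref{lem:exponent} says that $\lambda(Z)=H$.
Both sets have $q$ elements, so $\lambda$ restricts to a bijection from $Z$ to $H$.
By \eqref{eq:N}, the multiplicity $N_v$ is the number of pairs in $H^2$ with sum $(1,v)$.
Therefore
\[
N_v=\sums{\beta\in Z+Z\\ \lambda(\beta)=(1,v)}\card{\{(\alpha,\alpha')\in Z^2 : \alpha+\alpha'=\beta\}}.
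\]
If $v\neq 1$, then $(1,v)\notin H$, so no $\beta$ in this sum lies in $Z$, and Lemma \ref{lem:conic} applies to every term.
\end{proof}

\begin{remark}
The smallest counterexample to Conjecture \ref{conj:optimist} in this family has $Q=5$, $n=3$, $i=1$, $j=0$, that is, $q=125$ and $d=65$.
Our construction gives no counterexample when $[F:\Fp]$ is a power of $2$, or when $p=3$ and $[F:\Fp]$ is prime, and we do not know whether one exists over such fields.
Katz and Langevin \cite{Katz-Langevin} also made the weaker conjecture that the multiplicity $2$ occurs whenever $p$ is odd, $d$ is nondegenerate, and the $N_v$ take at most three distinct values.
We do not decide that conjecture here.
\end{remark}

\end{document}
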